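\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\ce{{\mathcal E}}
\def\ct{{\mathcal T}}
\def\fb{{\mathfrak B}}
\def\ls{\lesssim}
\def\hpq{{H^{p,q}_A(\rn)}}
\def\hatm{{H^{p,r,s,q}_A(\rn)}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Atomic Characterization\\
of Anisotropic Hardy-Lorentz Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B35, 42B25, 46E30.
\endgraf {\it Key words and phrases.} Hardy-Lorentz space, expansive
matrix, atom, Calder\'on reproducing formula, tent, convex family of balls.}}
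\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $A$ be an expansive matrix, $0<p\le1$ and $0<q\le\infty$.
Liu, Yang and Yuan characterized the anisotropic Hardy-Lorentz space
$\hpq$ by $L^r$-atoms, $1<r\le\infty$, whose supports have bounded
overlap at each level. This article gives a short proof of their theorem
for all these parameters. The Calder\'on reproducing formula is read as
an integral over dilated balls, and each ball is assigned to the first
Whitney ball whose central half contains it. The resulting families are
convex with respect to inclusion, and one telescoping sum shows that each
of them produces a bounded atom. The construction applies directly to
distributions and needs no Calder\'on-Zygmund decomposition, density
argument or weak-$*$ compactness.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

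The Hardy-Lorentz spaces $H^{p,q}(\rn)$ go back to Fefferman, Rivi\`ere
and Sagher \cite{frs74}, who obtained them from Hardy spaces by real
interpolation. The atomic decomposition of $H^p(\rn)$, due to Coifman
\cite{c74} and Latter \cite{l78}, was carried over to $H^{1,\infty}(\rn)$
by Fefferman and Soria \cite{fs87} and to $H^{p,q}(\rn)$ by Abu-Shammala
and Torchinsky \cite{at07}. For a general expansive matrix $A$, Hardy
spaces were studied by Bownik \cite{b03} and weak Hardy spaces by Ding and
Lan \cite{dl08}.

Liu, Yang and Yuan \cite{lyy16} brought these theories together in the
scale $\hpq$. Their central result, \cite[Theorem 3.6]{lyy16}, is the
identity
\begin{equation}\label{e-main}
\hpq=\hatm
\end{equation}
between the maximal and the atomic spaces. Their molecular and finite
atomic characterizations, and their estimates for singular integrals, are
derived from it. To decompose a distribution, they mollify it, perform a
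Calder\'on-Zygmund decomposition at every height, restore the moments by a
second family of polynomial projections, and remove the mollification by
weak-$*$ compactness. Many of the estimates are adapted from
\cite[Sections 5 and 6]{b03}. For later extensions of the theory, see
\cite{lyy17,zayyy26}.

There is another route to bounded atoms, opened by Calder\'on \cite{c77}:
one cuts a reproducing formula into pieces. The difficulty lies in choosing
the pieces so that each is a bounded function. The usual procedure is to
take the region between the tents over two consecutive level sets of a
maximal function, and to cut it again by sets of another shape. These are
vertical cylinders in \cite{c77}, oblique cylinders in Song and Yan
\cite{sy15}, and differences of cones in Dekel, Kerkyacharian, Kyriazis and
Petrushev \cite{dkkp14} and in Song and Yan \cite{sy16}. The last two
articles are the closest to the present one. They concern the case $q=p$,
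where bounded overlap of the supports is not required, and they do not
provide it. In the version for weak Hardy spaces in \cite{zwyy19}, the
overlap condition is placed on contracted balls. We also mention the very
short proof of Wilson \cite{w85} for $H^p(\rn)$, which works with the
harmonic extension and is thus tied to isotropic dilations.

In this article we prove \eqref{e-main} by Calder\'on's route, with no
second cut. We list the Whitney balls of all the level sets, higher levels
first, and make the tents over their central halves disjoint. Each piece is
then \emph{convex}: together with two balls $B'\subset B''$, it contains
every ball between them. This property alone makes the reproducing formula
telescope (see Lemma \ref{l-convex} below). That one lemma takes the place
of the three successive $L^\infty$ estimates in
\cite[Lemmas 2.3, 2.6 and 2.5]{dkkp14}, with their case distinctions and
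their comparison of neighbouring Whitney balls. Moreover, each atom is
supported in its own Whitney ball, with no enlargement, so the overlap
condition holds automatically.

Our contribution is this choice of pieces and the use of their convexity.
The other ingredients are known, and we prove them in the form needed. The
reproducing formula is the anisotropic form of the one in \cite{dkkp14},
and tents are familiar from Coifman, Meyer and Stein \cite{cms85}. Convex
families imitate the stopping times of martingale theory (see Herz
\cite{h74}) and the convex trees of time-frequency analysis, where
telescoping over a tree is also used (see \cite{mtt02,fst22}). The converse
inclusion rests on the standard estimate for one atom (compare
\cite[Theorem 4.2]{b03}) and on a Marcinkiewicz-type summation related to
\cite[Lemma 1.2]{at07}. We arrange these so that all $q$ and $r$ are treated
together.

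The plan is as follows. Section \ref{s2} recalls the space $\hpq$ and the
background facts that we quote, namely \eqref{e-lor} through \eqref{e-hl}.
The deepest of these is the Hardy-Littlewood maximal theorem. Section
\ref{s3} contains the proof of \eqref{e-main} (see Theorem \ref{t-main}
below). The other theorems of \cite{lyy16} are neither used nor reproved.

We end with some notation. Put $\nn:=\{1,2,\ldots\}$ and
$\zz_+:=\nn\cup\{0\}$. The relation $X\ls Y$ means that $X\le CY$ with $C$
depending only on $A$ and the fixed parameters, and $X\sim Y$ means that
$X\ls Y\ls X$. A set $E$ has characteristic function $\chi_E$ and Lebesgue
measure $|E|$. We abbreviate $\|\cdot\|_{L^t(\rn)}$ to $\|\cdot\|_t$.

\section{Anisotropic Hardy-Lorentz spaces}\label{s2}

Throughout, $p\in(0,1]$ and $q\in(0,\infty]$. We use the quasi-norm of the
Lorentz space $L^{p,q}(\rn)$ only through the equivalence
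\begin{equation}\label{e-lor}
\|g\|_{L^{p,q}(\rn)}\sim
\Big\|\Big\{2^k\,|\{|g|>2^k\}|^{1/p}\Big\}_{k\in\zz}\Big\|_{\ell^q};
\end{equation}
see \cite[Section 1.4]{g08}. In particular,
$L^{p,q}(\rn)\subset L^{p,\infty}(\rn)$ continuously.

Let $A$ be a real $n\times n$ matrix whose eigenvalues all have modulus
greater than $1$, and put $b:=|\det A|$. Fix $\lambda_->1$ smaller than all
these moduli; it may equal the least of them if $A$ is diagonalizable over
$\mathbb C$. Then $\lambda_-\le b$ and
\begin{equation}\label{e-spec}
|A^{-j}x|\ls\lambda_-^{-j}|x|,\qquad j\in\zz_+,\ x\in\rn.
\end{equation}
By \cite[Lemma 2.2]{b03}, there is an open ellipsoid $B_0$, centred at the
origin and of measure $1$, such that $\kappa B_0\subset AB_0$ for some
$\kappa>1$. Hence, for some $\tau\in\nn$, the symmetric convex sets
$B_j:=A^jB_0$ satisfy
\begin{equation}\label{e-balls}
|B_j|=b^j,\qquad B_j\subset B_{j+1},\qquad
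B_j+B_j=2B_j\subset B_{j+\tau},\qquad j\in\zz.
\end{equation}
The set $B=y+B_j$ is the \emph{dilated ball}, or simply the \emph{ball},
with centre $y$ and \emph{scale} $j$. Its \emph{central half} is
$\frac12B:=y+\frac12B_j$. We identify the set $\fb$ of all balls with
$\rn\times\zz$ through $y+B_j\leftrightarrow(y,j)$. The Hardy-Littlewood
maximal theorem (see \cite{cw71} or \cite[Theorem 3.6]{b03}) states that
\begin{equation}\label{e-hl}
\|M_{\rm HL}(g)\|_t\ls\|g\|_t\ \text{ for }t\in(1,\infty),
\quad\text{where }
M_{\rm HL}(g)(x):=\sup_{x\in B\in\fb}\frac1{|B|}\int_B|g|.
\end{equation}

Let $\rho:=b^j$ on $B_{j+1}\setminus B_j$ and $\rho(0):=0$. For $N\in\nn$,
let $\cs_N(\rn)$ consist of the Schwartz functions $\phi$ with
$|\partial^\alpha\phi|\le(\max\{1,\rho\})^{-N}$ for all $|\alpha|\le N$.
Write $\phi_j:=b^{-j}\phi(A^{-j}\cdot)$ and
$$s_0:=\Big\lfloor\Big(\frac1p-1\Big)\frac{\ln b}{\ln\lambda_-}\Big\rfloor.$$

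\begin{definition}\label{d-h}
Fix an integer $N\ge s_0+2$. The \emph{grand maximal function} of
$f\in\cs'(\rn)$ is
$$M_N(f)(x):=\sup_{\phi\in\cs_N(\rn)}\ \sup_{j\in\zz}\ \sup_{y\in x+B_j}
|f*\phi_j(y)|.$$
The space $\hpq$ consists of those $f$ for which
$\|f\|_\hpq:=\|M_N(f)\|_{L^{p,q}(\rn)}<\infty$.
\end{definition}

The sets $\{M_N(f)>2^k\}$ are unions of balls, hence open. Also,
$M_N(\sum_if_i)\le\sum_iM_N(f_i)$ for every series converging in
$\cs'(\rn)$. Finally, since $N\ge2$, each $\phi\in\cs_N(\rn)$ satisfies
$|\phi_j|\ls\sum_{m\ge0}b^{-m}|B_{j+m}|^{-1}\chi_{B_{j+m}}$. Thus
$M_N(g)\ls M_{\rm HL}(g)$, and
\begin{equation}\label{e-mn}
\|M_N(g)\|_t\ls\|g\|_t,\qquad t\in(1,\infty).
\end{equation}

\section{Atomic characterization of $\hpq$}\label{s3}

We first recall the atomic spaces of \cite[Definitions 3.1 and 3.2]{lyy16}.

\begin{definition}\label{d-atom}
A triplet $(p,r,s)$ is \emph{admissible} if $p\in(0,1]$, $r\in(1,\infty]$
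and $s\ge s_0$ is an integer. A \emph{$(p,r,s)$-atom} on $B\in\fb$ is a
function $a$ such that $\supp a\subset B$, $\|a\|_r\le|B|^{1/r-1/p}$ and
$\int a(x)x^\alpha\,dx=0$ for all $|\alpha|\le s$.
\end{definition}

\begin{definition}\label{d-atomic}
Let $(p,r,s)$ be admissible and $K\in[1,\infty)$. Consider the
representations $f=\sum_{k\in\zz}\sum_i\lambda_i^ka_i^k$ in $\cs'(\rn)$ in
which $a_i^k$ is a $(p,r,s)$-atom on $B_i^k\in\fb$ and, for all $k$ and $i$,
\begin{equation}\label{e-K}
\sum_l\chi_{B_l^k}\le K,\qquad
K^{-1}2^k|B_i^k|^{1/p}\le\lambda_i^k\le K2^k|B_i^k|^{1/p}.
\end{equation}
The space $\hatm$ consists of those $f$ for which
$$\|f\|_\hatm:=\inf\Big\|\Big\{\Big(\sum_i|\lambda_i^k|^p\Big)^{1/p}
\Big\}_{k\in\zz}\Big\|_{\ell^q}<\infty,$$
the infimum running over all such representations.
\end{definition}

\begin{remark}
(i) In \cite{lyy16} the constants in \eqref{e-K} are left implicit. They
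must be kept bounded when the infimum is taken: otherwise, spreading an atom
evenly over $m$ levels would give the value $m^{1/q-1}$, which tends to $0$
if $q>1$. We shall see that all large $K$ give the same space, with
equivalent quasi-norms.

(ii) For each $k$, we let $i$ run over a subset of $\nn$, possibly empty. To
have $i$ run over all of $\nn$, add zero atoms on sufficiently small disjoint
balls. This raises $K$ by at most $1$ and changes the quasi-norm of the
coefficients arbitrarily little.
\end{remark}

\subsection{Convex families of balls}\label{s3.1}

We begin with a covering lemma of Whitney type.

\begin{lemma}\label{l-whitney}
Let $\Omega\subset\rn$ be open with $|\Omega|<\infty$. There is an at most
countable family $\{W_i\}_i\subset\fb$ such that
\begin{enumerate}
\item[\rm(i)] if $y+B_{j+4\tau}\subset\Omega$, then
$y+B_j\subset\frac12W_i$ for some $i$;
\item[\rm(ii)] $\sum_i\chi_{W_i}\le C_0\chi_\Omega$, where $C_0$ is
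independent of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a lattice $\Lambda$ so fine that $\Lambda+\frac14B_0=\rn$. For
$y\in\Omega$, let $\ell(y)$ be the largest integer with
$y+B_{\ell(y)}\subset\Omega$. Put $m:=\ell(y)-2\tau$, choose
$w\in A^m\Lambda$ with $y\in w+\frac14B_m$, and set $W(y):=w+B_m$. Let
$\{W_i\}_i$ list the distinct balls so obtained. If $j+4\tau\le\ell(y)$,
then $B_j\subset\frac14B_m$, so $y+B_j\subset\frac12W(y)$. This proves (i).

If $x\in W(y)$, then $x-y\in B_{m+\tau}$. By \eqref{e-balls},
$$x+B_{m+\tau}\subset y+B_{m+2\tau}\subset\Omega
\quad\text{and}\quad
x+B_{m+3\tau+1}\supset y+B_{m+2\tau+1}\not\subset\Omega.$$
Thus $x\in\Omega$ and $\tau\le\ell(x)-m\le3\tau$, which leaves $2\tau+1$
possible values of $m$. For each of them, at most
$\sup_z\sharp(\Lambda\cap(z+B_0))<\infty$ of the balls $w+B_m$ with
$w\in A^m\Lambda$ contain $x$. This proves (ii).
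\end{proof}

Next we set up the reproducing formula. Fix an integer $L\ge s$ with
$\lambda_-^{L+1}>b^{1/p}$, and a non-negative
$\theta\in C_c^\infty(\frac12B_{-1})$, $\theta\not\equiv0$. On the real
polynomials of degree at most $L$, the form $\int PQ\theta$ is an inner
product. Hence one of them, $P$, satisfies $\int PQ\theta=Q(0)$ for all such
$Q$. Put
$$\varphi:=P\theta,\qquad\psi:=\varphi-\varphi_1,\qquad
\eta:=\varphi+\varphi_1,\qquad\Phi:=\varphi*\varphi.$$
Then $\supp\psi\subset\frac12B_0$, the moments of $\psi$ vanish up to order
$L$, $\int\Phi=1$, and
\begin{equation}\label{e-tel}
\psi_j*\eta_j=\Phi_j-\Phi_{j+1},\qquad j\in\zz.
\end{equation}

For the rest of this subsection, fix $f\in\hpq$ and define a function $u$ on
$\fb$ by
$$u(y,j):=|f*\eta_j(y)|+|f*\Phi_j(y)|.$$
We have $f*\eta_j(y)=f*[\eta(\cdot+z)]_j(x)$ with $z:=A^{-j}(y-x)$, and
likewise for $\Phi$. The translates of $\eta$ and $\Phi$ by
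$z\in B_{4\tau}$ lie in a fixed multiple of $\cs_N(\rn)$. Therefore
\begin{equation}\label{e-u}
u(y,j)\ls M_N(f)(x)\qquad\text{for all }x\in y+B_{j+4\tau}.
\end{equation}
Since $M_N(f)\in L^{p,\infty}(\rn)$, it follows that
\begin{equation}\label{e-usup}
u(y,j)\ls b^{-j/p}\|f\|_\hpq.
\end{equation}
For a Borel set $\ce\subset\fb$, write $E_j:=\{y:(y,j)\in\ce\}$ and
\begin{equation}\label{e-fE}
f_\ce:=\sum_{j\in\zz}\int_{E_j}(f*\eta_j)(y)\,\psi_j(\cdot-y)\,dy.
\end{equation}

\begin{lemma}\label{l-repr}
The series \eqref{e-fE} converges in $\cs'(\rn)$ and, for every
$\phi\in\cs(\rn)$,
\begin{equation}\label{e-pair}
\langle f_\ce,\phi\rangle=\sum_{j\in\zz}\int_{E_j}
(f*\eta_j)(y)\,\langle\psi_j(\cdot-y),\phi\rangle\,dy,
\end{equation}
where the integrand is absolutely integrable over $\rn\times\zz$. In
particular, $\ce\mapsto f_\ce$ is countably additive. Moreover, $f_\fb=f$.
\end{lemma}

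\begin{proof}
We have $\langle\psi_j(\cdot-y),\phi\rangle=\int\psi(z)\phi(y+A^jz)\,dz$.
When $j<0$, subtract from $\phi$ its Taylor polynomial of degree $L$ at $y$,
and use the integral form of the remainder together with \eqref{e-spec}.
When $j\ge0$, subtract nothing. This gives
$$\int_\rn|\langle\psi_j(\cdot-y),\phi\rangle|\,dy\ls
\min\{1,\lambda_-^{j(L+1)}\}\sum_{|\alpha|\le L+1}\|\partial^\alpha\phi\|_1.$$
By the choice of $L$, $\sum_jb^{-j/p}\min\{1,\lambda_-^{j(L+1)}\}<\infty$.
So \eqref{e-usup} and Fubini's theorem yield all the assertions but the last.

By \eqref{e-tel}, $f_\fb=\lim_{J\to\infty}(f*\Phi_{-J}-f*\Phi_{J+1})$. The
first term tends to $f$ in $\cs'(\rn)$, because $\{\Phi_{-J}\}_J$ is an
approximate identity whose supports shrink to the origin. The second tends
to $0$ uniformly, by \eqref{e-usup}.
\end{proof}

Call $\ce\subset\fb$ \emph{convex} if $B\in\ce$ whenever $B\in\fb$ and
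$B'\subset B\subset B''$ for some $B',B''\in\ce$. The following lemma is the
key step.

\begin{lemma}\label{l-convex}
Let $\ce\subset\fb$ be a convex Borel set on which $u\le\beta$. Then
$f_\ce\in L^\infty(\rn)$ and
$$\|f_\ce\|_\infty\le[2+(4\tau+1)\|\psi\|_1]\,\beta.$$
\end{lemma}

\begin{proof}
Keeping only the scales $|j|\le J$ preserves convexity, and a uniform
$L^\infty$ bound passes to limits in $\cs'(\rn)$. So we may assume that only
finitely many scales occur in $\ce$.

Fix $x\in\rn$ and call a ball $B$ \emph{active} if $x\in\frac12B$. If $B$
and $\widetilde B$ are active, with scales $j$ and $m\ge j+2\tau$, then
\eqref{e-balls} gives
\begin{equation}\label{e-nest}
B\subset x+2B_j\subset x+\tfrac12B_m\subset\widetilde B.
\end{equation}
Let $I_j$ be the value at $x$ of the $j$th term of \eqref{e-fE}. Then
$|I_j|\le\|\psi\|_1\beta$, and only active balls $(y,j)$ contribute to
$I_j$. If $\ce$ has no active member, then $f_\ce(x)=0$. Otherwise, let $j'$
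and $j''$ be the least and the greatest scales of its active members, so
that $f_\ce(x)=\sum_{j=j'}^{j''}I_j$.

Put $m':=j'+2\tau$ and $m'':=j''-2\tau$. If $m'>m''$, the sum has at most
$4\tau$ terms and we are done. If $m'\le m''$, then, by \eqref{e-nest} and
convexity, \emph{every} active ball with scale in $[m',m'']$ belongs to
$\ce$. For these scales we may replace $E_j$ by $\rn$ in $I_j$, and
\eqref{e-tel} gives
$$\sum_{m'\le j<m''}I_j=f*\Phi_{m'}(x)-f*\Phi_{m''}(x).$$
The balls $x+B_{m'}$ and $x+B_{m''}$ are active and hence lie in $\ce$, so
the right-hand side has modulus at most $2\beta$. Only $4\tau+1$ other terms
remain.
\end{proof}

\subsection{Two estimates for sums of atoms}\label{s3.2}

Put $\gamma:=b\lambda_-^{s_0+1}$. The definition of $s_0$ and the
inequalities $\lambda_-\le b$ and $N\ge s_0+2$ show that
$b^{1/p}<\gamma\le b^N$. Fix $p_0\in(0,p)$ with $\gamma^{p_0}>b$, and put
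$p_1:=\min\{r,2\}$. Thus $p_0<p\le1<p_1<\infty$.

\begin{lemma}\label{l-atom}
Suppose that $\supp h\subset B\in\fb$, $\|h\|_{p_1}\le\beta|B|^{1/p_1}$ and
the moments of $h$ vanish up to order $s_0$. Then
$\int_\rn[M_N(h)]^{p_0}\ls\beta^{p_0}|B|$.
\end{lemma}

\begin{proof}
The operator $M_N$ commutes with translations and with
$g\mapsto g(A\,\cdot)$. So we may assume that $B=B_0$ and $\beta=1$, and then
$\|h\|_1\le1$. We claim that
\begin{equation}\label{e-decay}
M_N(h)(x)\ls\gamma^{-m}\qquad\text{if }m\in\zz_+\text{ and }
x\notin B_{m+2\tau}.
\end{equation}
Let $\phi\in\cs_N(\rn)$, $j\in\zz$ and $y\in x+B_j$. We must estimate
$$h*\phi_j(y)=b^{-j}\int_{B_0}h(z)\phi(A^{-j}(y-z))\,dz.$$
On the convex set $A^{-j}(y-B_0)$, all derivatives of $\phi$ of order at
most $N$ are bounded by $\gamma^{j-m}$. This is clear if $j\ge m$. If $j<m$,
then $y-B_0$ misses $B_m$, since otherwise
$x\in B_j+B_0+B_m\subset B_{m+2\tau}$. Hence these derivatives are bounded by
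$b^{(j-m)N}\le\gamma^{j-m}$.

For $j<0$, we conclude that
$|h*\phi_j(y)|\le b^{-j}\gamma^{j-m}\le\gamma^{-m}$. For $j\ge0$, we subtract
the Taylor polynomial of $\phi$ of degree $s_0$ at $A^{-j}y$ and use
\eqref{e-spec} to get
$|h*\phi_j(y)|\ls b^{-j}\lambda_-^{-j(s_0+1)}\gamma^{j-m}=\gamma^{-m}$. This
proves \eqref{e-decay}.

Using H\"older's inequality and \eqref{e-mn} on $B_{2\tau}$, and
\eqref{e-decay} on each $B_{m+2\tau+1}\setminus B_{m+2\tau}$, we obtain
$\int_\rn[M_N(h)]^{p_0}\ls1+\sum_{m\ge0}b^m\gamma^{-mp_0}\ls1$.
\end{proof}

\begin{lemma}\label{l-sum}
Suppose that measurable functions $g_k\ge0$ and numbers $\mu_k\ge0$ satisfy
$\int_\rn g_k^t\le2^{kt}\mu_k$ for all $k\in\zz$ and both $t\in\{p_0,p_1\}$.
Then
$$\Big\|\sum_{k\in\zz}g_k\Big\|_{L^{p,q}(\rn)}\ls
\big\|\{2^k\mu_k^{1/p}\}_{k\in\zz}\big\|_{\ell^q}.$$
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with
$\delta:=\min\{p-p_0,p_1-p\}-\varepsilon p_1>0$, and put
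$c:=(\sum_{m\in\zz}2^{-\varepsilon|m|})^{-1}$. If $\sum_kg_k(x)>2^l$, then
$g_k(x)>c2^{l-\varepsilon|k-l|}$ for some $k$. Apply Chebyshev's inequality
with the exponent $t_k:=p_1$ for $k\le l$ and $t_k:=p_0$ for $k>l$. This
gives
$$2^{lp}\Big|\Big\{\sum_kg_k>2^l\Big\}\Big|
\ls\sum_k2^{(k-l)(t_k-p)+\varepsilon t_k|k-l|}\,2^{kp}\mu_k
\le\sum_k2^{-\delta|k-l|}\,2^{kp}\mu_k.$$
Convolution with $\{2^{-\delta|m|}\}_{m\in\zz}$ is bounded on $\ell^{q/p}$,
because $\|\cdot\|_{\ell^{q/p}}^{\min\{1,q/p\}}$ is subadditive. The lemma
now follows from \eqref{e-lor}.
\end{proof}

\subsection{The main theorem}\label{s3.3}

We can now prove \cite[Theorem 3.6]{lyy16}.

\begin{theorem}\label{t-main}
Let $(p,r,s)$ be admissible, $q\in(0,\infty]$ and $N\ge s_0+2$. There is a
constant $K_0$, depending only on $A$ and these parameters, such that, for
every $K\ge K_0$ in Definition \ref{d-atomic},
$$\hpq=\hatm$$
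and the two quasi-norms are equivalent.
\end{theorem}

\begin{proof}
Let $f\in\hpq$. We decompose $f$ in two steps.

\emph{Step 1. Sorting the balls.}
The open sets $\Omega_k:=\{M_N(f)>2^k\}$ satisfy
$|\Omega_k|\ls2^{-kp}\|f\|_\hpq^p$. Let $\{B_i^k\}_i$ be the balls given by
Lemma \ref{l-whitney} for $\Omega_k$, and consider the tents
$$\ct_i^k:=\{B\in\fb:\ B\subset\tfrac12B_i^k\}.$$
Since balls are open, these are closed subsets of $\rn\times\zz$. Make them
disjoint by setting
$$\ce_i^k:=\ct_i^k\setminus
\Big(\bigcup_{m>k}\bigcup_l\ct_l^m\ \cup\ \bigcup_{l<i}\ct_l^k\Big).$$
If $B\in\ct_i^k$, then $|B|\le|\Omega_k|$, which bounds $k$ from above.
Taking the largest possible $k$ and then the least possible $i$, we see that
the sets $\ce_i^k$ partition the union of all the tents.

Each $\ce_i^k$ is convex. Indeed, let $B'\subset B\subset B''$ with
$B',B''\in\ce_i^k$. Then $B$ lies in $\ct_i^k$ because $B''$ does, and $B$
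lies in none of the removed tents because $B'$ lies in none.

Suppose that $(y,j)$ lies in no tent of level $k+1$. By Lemma
\ref{l-whitney}(i), $y+B_{j+4\tau}$ contains a point outside $\Omega_{k+1}$,
so $u(y,j)\ls2^k$ by \eqref{e-u}. Thus $u\ls2^k$ on $\ce_i^k$. Letting
$k\to-\infty$, we also see that $u=0$ outside the union of all the tents.

\emph{Step 2. The atoms.}
Put $h_i^k:=f_{\ce_i^k}$. By Step 1 and Lemmas \ref{l-repr} and
\ref{l-convex},
$$f=\sum_{k\in\zz}\sum_ih_i^k\ \text{ unconditionally in }\cs'(\rn),
\qquad\|h_i^k\|_\infty\le C_12^k,$$
with $C_1\ge1$ independent of $f$, $k$ and $i$. By \eqref{e-pair},
$\langle h_i^k,\phi\rangle=0$ whenever $\phi\in\cs(\rn)$ agrees on
$\frac12B_i^k$ with a polynomial of degree at most $L$. Hence $h_i^k$ is
supported in $\overline{\frac12B_i^k}\subset B_i^k$, and its moments vanish
up to order $L\ge s$. So, with $\lambda_i^k:=C_12^k|B_i^k|^{1/p}$, the
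function $a_i^k:=h_i^k/\lambda_i^k$ is a $(p,\infty,s)$-atom on $B_i^k$, and
therefore a $(p,r,s)$-atom. By Lemma \ref{l-whitney}(ii), condition
\eqref{e-K} holds for all $K\ge K_0:=\max\{C_0,C_1\}$, and
$$\sum_i|\lambda_i^k|^p\le C_0C_1^p\,2^{kp}|\Omega_k|.$$
By \eqref{e-lor}, $\|f\|_\hatm\ls\|f\|_\hpq$.

\smallskip
Conversely, let $f=\sum_k\sum_i\lambda_i^ka_i^k$ be a representation as in
Definition \ref{d-atomic} whose coefficients have finite quasi-norm. Put
$$h_i^k:=\lambda_i^ka_i^k,\qquad f_k:=\sum_ih_i^k,\qquad
\mu_k:=\sum_i|B_i^k|\sim2^{-kp}\sum_i|\lambda_i^k|^p<\infty.$$
By H\"older's inequality, $\|h_i^k\|_{p_1}\le K2^k|B_i^k|^{1/p_1}$. The
bounded overlap shows that the series defining $f_k$ converges in
$L^{p_1}(\rn)$ and, with \eqref{e-mn}, that
$$\int_\rn[M_N(f_k)]^{p_1}\ls\|f_k\|_{p_1}^{p_1}
\ls\sum_i\|h_i^k\|_{p_1}^{p_1}\ls2^{kp_1}\mu_k.$$
Since $p_0<1$, Lemma \ref{l-atom} gives
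$$\int_\rn[M_N(f_k)]^{p_0}\le\sum_i\int_\rn[M_N(h_i^k)]^{p_0}
\ls2^{kp_0}\mu_k.$$
As $M_N(f)\le\sum_kM_N(f_k)$, Lemma \ref{l-sum} yields
$\|f\|_\hpq\ls\|\{2^k\mu_k^{1/p}\}_k\|_{\ell^q}$. Taking the infimum over
all representations, we obtain $\|f\|_\hpq\ls\|f\|_\hatm$.
\end{proof}

\begin{remark}
The case $q=p$ of Theorem \ref{t-main} contains the atomic decomposition of
$H^p_A(\rn)$ from \cite{b03} and, when $A$ is twice the identity matrix, that
of Coifman and Latter. Neither result was used above.
\end{remark}

\end{document}
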